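# Surface defects in linear quiver gauge theories and KZ equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the regular surface defect in the $\Omega$-deformed linear quiver theory with gauge group $U(N)^r$. In four dimensions we prove, for all $N$ and $r$, that its partition function solves the Knizhnik–Zamolodchikov equations for $r+3$ points. This was conjectured by Nekrasov and Tsymbaliuk, who treated $r=1$. The fractional couplings turn out to be ratios of Casorati determinants of the KZ variables. In five dimensions we derive $r+1$ non-stationary difference equations which determine the partition function. For $r=1$ this proves the $\widehat{\mathfrak{gl}}_N$ conjecture of Awata, Hasegawa, Kanno, Ohkawa, Shakirov, Shiraishi and Yamada, previously known for $N\le2$.

## 1. Introduction

Localization turns the partition function of an $\mathcal N=2$ gauge theory into a sum over Young diagrams [N1]. The BPS/CFT correspondence predicts that such sums obey the linear equations of two-dimensional conformal field theory, at complex levels and weights. In the presence of the regular surface defect, the relevant symmetry is a current algebra. The defect partition functions were conjectured in [AT, KPPW] to be its conformal blocks, modified by an additional operator $\mathcal K$. One therefore expects them to satisfy some form of the Knizhnik–Zamolodchikov (KZ) equations [KZ].

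This paper concerns the linear quiver with $r$ gauge nodes $U(N)$ and $N$ fundamental hypermultiplets at each end. For $r=1$, a differential equation was found in [N2], and Nekrasov and Tsymbaliuk [NT] proved that it is the four-point KZ equation. They conjectured [NT, §6] that general $r$ gives the KZ equations for $r+3$ points, with two Verma modules and $r+1$ twisted Heisenberg–Weyl (HW) modules. A five-dimensional lift of the case $r=1$, extending Shakirov's equation [Sh], was conjectured for all $N$ in [A3, Conjecture 1.6]. Its case $N=2$ is the theorem of [A2].

Our main result is a proof of both conjectures. In four dimensions, the partition function obeys the KZ equations of the conformal block
$$\big\langle\,\mathbf V(0)\,\mathbf H_0(z_0)\cdots\mathbf H_r(z_r)\,\mathbf V'(\infty)\,\big\rangle ,$$
after an explicit change of variables and multiplication by an explicit prefactor (Theorem 5.1). The gauge couplings are the ratios $z_{j-1}/z_j$. In five dimensions we obtain a complete system of difference equations for every $r$ (Theorem 3.1). For $r=1$ it gives the equation of [A3] (Theorem 3.2).

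Both results come from one identity, Proposition 2.2. After a summation over vertical strips, the bifundamental contribution becomes symmetric in its two arguments, up to explicit factors. The identity has two versions, exchanged by $q\mapsto q^{-1}$, and comparing them gives the equations.

The closest earlier work on the method is that of Neguț [Ne]. He computed the commutation relations of the bifundamental with $U_q(\widehat{\mathfrak{gl}}_N)$, related it to an intertwiner at $q=1$, and applied this to the theory with adjoint matter. The idea that a suitably dressed bifundamental is a vertex operator goes back to his work and to [AT]. The rational identity in Appendix A is of Kajihara–Noumi type [Ka, KN].

## 2. Basic setup in four and five dimensions

### 2.1. Notations

Fix $N\ge2$ and $r\ge1$. All parameters are generic and measured in units of $\varepsilon_1$, and $\kappa=\varepsilon_2/\varepsilon_1$. Sums and products over $c$ with no stated range run over $0\le c<N$.

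- For $q=e^\hbar$, put
$$[w]=\frac{q^{w/2}-q^{-w/2}}{q^{1/2}-q^{-1/2}},\qquad \binom wk_q=\frac{[w][w-1]\cdots[w-k+1]}{[1][2]\cdots[k]},$$
the latter being zero for $k<0$. For $w-w'\in\mathbb Z$, the ratio $[w]!/[w']!$ is defined by $[w]!=[w]\,[w-1]!$. These expressions are even in $\hbar$. The four-dimensional theory is the case $q=1$.

- Put $\varphi(z)=(z;q)_\infty$ and $(z;q)_n=\varphi(z)/\varphi(zq^n)$ for $n\in\mathbb Z$. The $q$-binomial theorem reads
$$\sum_{k\ge0}\binom wk_q t^k=\frac{\varphi(-tq^{(1-w)/2})}{\varphi(-tq^{(1+w)/2})}.\tag{2.1}$$

- For a finite character $V=\sum n_wq^w$, put $V^*=\sum n_wq^{-w}$. If $n_0=0$, put $\operatorname{Eu}(V)=\prod[w]^{n_w}$.

- A *parameter* is a sequence $a=(a_c)_{c\in\mathbb Z}$ with $a_{c+N}=a_c-\kappa$. Every $N$-tuple of partitions $\lambda$ carries a parameter, and is extended by $\lambda^{(\omega+N)}=\lambda^{(\omega)}$. Its row $(\omega,i)$ has *weight* $a_\omega+i-1$ and *position* $\omega+\lambda^{(\omega)}_i$. Define
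$$K_c=\sum_{(\omega,i):\ \omega\le c<\omega+\lambda_i^{(\omega)}}q^{a_\omega+i-1},\qquad S_c=q^{a_c}+(1-q)(K_{c-1}-K_c).$$

- The character $K_c$ lists the boxes of color $c$. Let $d_c=d_c(\lambda)$ be their number, so that $|\lambda|=\sum_cd_c$. Put $\sigma_c=a_c+d_c-d_{c-1}$ and
$$\Delta(\lambda)=\sum_c\Big(d_c(a_c-a_{c+1})+\tfrac12(d_c-d_{c-1})^2\Big)=\kappa d_{N-1}+\tfrac12\sum_c(\sigma_c^2-a_c^2).\tag{2.2}$$

- For $\mu$ with parameter $b$ and $\lambda$ with parameter $a$, the $\mathbb Z_N$-invariant part of the bifundamental character is
$$\mathcal E(\mu,\lambda)=\sum_c\big(S^\mu_cK_c^{\lambda*}+q^{1-a_{c+1}}K^\mu_c\big)=\sum_c\big(q^{b_c}K_c^{\lambda*}+qK_c^\mu S_{c+1}^{\lambda*}\big).\tag{2.3}$$
In particular, $\mathcal E(\lambda,\lambda)$ is the tangent character of the affine Laumon space. We set
$$A(\mu,\lambda)=\operatorname{Eu}\mathcal E(\mu,\lambda),\qquad T(\lambda)=A(\lambda,\lambda),$$
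$$\delta_c(\mu,\lambda)=\sigma_c(\mu)-\sigma_c(\lambda),\qquad \gamma(\mu,\lambda)=\prod_c\frac{[b_c-a_c]!}{[\delta_c]!}.$$

- Let $\lambda^\flat$ be $\lambda$ with parameter $a-1$. Let $\lambda^\uparrow$ be $\lambda$ with all colors raised by one, so that its $a_c,K_c$ are the old $a_{c-1},K_{c-1}$. Applying either operation to both arguments preserves $A$. By (2.3), $\mathcal E(\mu,\lambda^\uparrow)^*=\mathcal E(\lambda^\flat,\mu)$, hence
$$A(\mu,\lambda^\uparrow)=(-1)^{|\lambda|+|\mu|}A(\lambda^\flat,\mu).\tag{2.4}$$

### 2.2. The partition function

Take parameters $a^0,\dots,a^{r+1}$. The outer two encode the fundamental masses. The inner ones encode the Coulomb moduli and the bifundamental masses. Let $\lambda^j$ carry $a^j$, and set $\lambda^0=\lambda^{r+1}=\varnothing$. The defect partition function is the formal power series
$$Z(x)=\sum_{\lambda^1,\dots,\lambda^r}\ \prod_{j=0}^rA(\lambda^j,\lambda^{j+1})\prod_{j=1}^r\frac{\prod_c(x_c^j)^{d_c(\lambda^j)}}{T(\lambda^j)}=\sum_{\mathbf d}Z_{\mathbf d}\,x^{\mathbf d}\tag{2.5}$$
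in the fractional couplings $x^j_c$.

For $r=1$, write $a=a^1$, $m_c^-=a_c^0$ and $m_c^+=a^2_{c+1}-1$. Then
$$A(\varnothing,\lambda)A(\lambda,\varnothing)=\prod_c\prod_{q^w\in K_c}[m_c^--w][w-m_c^+],\tag{2.6}$$
so at $q=1$ the series $Z$ is the function $\Psi^{\rm inst}$ of [NT].

### 2.3. Vertical strips

Write $\lambda\prec\lambda'$ if every row of $\lambda'$ exceeds the corresponding row of $\lambda$ by $0$ or $1$. With $I_c=K_c^{\lambda'}-K_c^\lambda$, define
$$p^+(\lambda,\lambda')=\operatorname{Eu}\Big(-\sum_c\big(S^\lambda_c-(1-q)I_c\big)I_c^*\Big),$$
$$p^-(\lambda,\lambda')=\operatorname{Eu}\Big(q\sum_cI_c\big(S^{\lambda'}_{c+1}-(1-q)I_c\big)^*\Big).$$
Both are finite and nonzero, see Appendix B. The two forms of (2.3) give
$$\mathcal E(\lambda',\lambda')-\mathcal E(\lambda,\lambda)=\sum_c\big(S_c^\lambda I_c^*+qI_cS_{c+1}^{\lambda'*}\big).$$
The terms $I_cI_c^*$ cancel in $p^-/p^+$, and therefore
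$$\frac{p^+(\lambda,\lambda')}{T(\lambda)}=\frac{p^-(\lambda,\lambda')}{T(\lambda')}.\tag{2.7}$$

### 2.4. Two key properties of the bifundamental

The following two propositions are proved in Appendix B. In sums over $\mu'\prec\mu$ we write $l=d(\mu)-d(\mu')$.

**Proposition 2.1.** *For every $k\in\mathbb Z_{\ge0}^N$,*
$$\sum_{\substack{\lambda'\succ\lambda\\ d(\lambda')=d(\lambda)+k}}p^+(\lambda,\lambda')A(\mu,\lambda')=\sum_{\mu'\prec\mu}\prod_c\binom{\delta_c(\mu,\lambda)}{k_c-l_{c-1}}_q\,p^-(\mu',\mu)A(\mu',\lambda).\tag{2.8}$$

By (2.4), this is equivalent to
$$\sum_{\substack{\lambda'\succ\lambda\\ d(\lambda')=d(\lambda)+k}}p^+(\lambda,\lambda')A(\lambda',\mu)=\sum_{\mu'\prec\mu}(-1)^{|k|-|l|}\prod_c\binom{\sigma_{c+1}(\mu)-\sigma_c(\lambda)-1}{k_c-l_c}_q\,p^-(\mu',\mu)A(\lambda,\mu').\tag{2.9}$$
For $|k|=1$ these are, up to normalization, the relations with the Chevalley generators found in [Ne].

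With $\delta=\delta(\mu,\lambda)$, define the *dressed bifundamentals*
$$\Phi^\pm(\mu,\lambda)=\sum_{\mu'\prec\mu}\prod_c\big(-q^{\pm(\delta_c+1)/2}\big)^{l_{c-1}}\,p^-(\mu',\mu)A(\mu',\lambda).\tag{2.10}$$

**Proposition 2.2 (reflection identity).** *For both signs,*
$$q^{\pm\Delta(\mu)/2}\,\Phi^\pm(\mu,\lambda)=(-1)^{|\lambda|+|\mu|}\,\gamma(\mu,\lambda)\,q^{\pm\Delta(\lambda)/2}\,\Phi^\pm(\lambda^\flat,\mu).\tag{2.11}$$

## 3. Difference equations in five dimensions

### 3.1. The operators $L_j^\pm$ and $R_j^\pm$

The quantities
$$\sigma^j=\sigma(\lambda^j),\qquad \Delta^j=\Delta(\lambda^j),\qquad \delta^j=\sigma^j-\sigma^{j+1},\qquad \gamma_j=\gamma(\lambda^j,\lambda^{j+1})$$
depend only on the multidegree $\mathbf d$. We also regard them as diagonal operators on power series. For $0\le j\le r$, define
$$(L_j^\pm f)_{\mathbf d}=q^{\pm\Delta^j/2}\sum_{k^1,\dots,k^j}f_{\mathbf d-\mathbf k}\prod_c\bigg\{\big(-q^{\pm(\delta^j_{c+1}+1)/2}\big)^{k_c^j}\prod_{i=1}^j\binom{\sigma_c^{i-1}-\tilde\sigma_c^i}{k_c^i-k_{c-1}^{i-1}}_q\bigg\},$$
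$$(R_j^\pm f)_{\mathbf d}=q^{\pm\Delta^{j+1}/2}\sum_{k^{j+1},\dots,k^r}f_{\mathbf d-\mathbf k}\prod_c\bigg\{\big(-q^{\mp\delta^j_{c+1}/2}\big)^{k_c^{j+1}}\prod_{i=j+1}^r\binom{\sigma_{c+1}^{i+1}-\tilde\sigma_c^i-1}{k_c^i-k_c^{i+1}}_q\bigg\}.$$
Here $k^i\in\mathbb Z^N_{\ge0}$, and any $k^i$ not summed over is zero. The symbol $\tilde\sigma$ means $\sigma$ evaluated at $\mathbf d-\mathbf k$, while everything else is evaluated at $\mathbf d$. These operators are triangular and invertible.

**Theorem 3.1.** *For generic $q$, the partition function $Z$ is the unique power series with constant term $1$ satisfying*
$$(R_j^+)^{-1}\gamma_j^{-1}L_j^+\,Z=(R_j^-)^{-1}\gamma_j^{-1}L_j^-\,Z,\qquad j=0,\dots,r.\tag{3.1}$$

*Proof.* In (2.5), replace $A(\lambda^j,\lambda^{j+1})$ by $q^{\pm\Delta^j/2}\Phi^\pm(\lambda^j,\lambda^{j+1})$. We evaluate the resulting series in two ways.

First, the series contains a sum over pairs $\mu'\prec\lambda^j$. By (2.7), the sum over $\lambda^j$ at fixed $\mu'$ and fixed degree is the left side of (2.8). Applying (2.8) produces the binomials with $i=j$ and a strip removed from $\lambda^{j-1}$. We repeat this until we reach $\lambda^0=\varnothing$, from which nothing can be removed. The result is $L_j^\pm Z$.

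Second, we have $\delta(\lambda^\flat,\mu)=-\delta(\mu,\lambda)-1$. So by (2.11) and (2.4), the inserted factor equals
$$\gamma_j\,q^{\pm\Delta^{j+1}/2}\sum_{\lambda'\prec\lambda^{j+1}}\prod_cq^{\mp k_c\delta^j_{c+1}/2}\;p^-(\lambda',\lambda^{j+1})\,A(\lambda^j,\lambda'^\uparrow),$$
where $k=d(\lambda^{j+1})-d(\lambda')$. We move this strip to the right by (2.7) and (2.9). The signs in (2.9) multiply to $(-1)^{|k|}$. The result is $\gamma_jR_j^\pm Z^{(j)}$, where $Z^{(j)}$ is (2.5) with $A(\lambda^j,\lambda^{j+1})$ replaced by $A(\lambda^j,(\lambda^{j+1})^\uparrow)$.

Thus both sides of (3.1) equal $Z^{(j)}$.

The difference of the two operators in (3.1) is triangular, with diagonal entries $(q^{1/2}-q^{-1/2})\gamma_j^{-1}[\Delta^j-\Delta^{j+1}]$. For $\mathbf d\ne0$, take the largest $j$ with $d^j\neq0$. This entry is then nonzero, so $Z_{\mathbf d}$ is determined by lower coefficients. ∎

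### 3.2. The $r=1$ case

In the notation of (2.6), put $\mathsf d_c=q^{a_c-m_c^-}$ and $\bar{\mathsf d}_c=q^{a_c-m_c^+}$. Define
$$\psi(s)=Z(x)\quad\text{at}\quad x_c=q^{(a_{c+1}-a_c-1)/2}(\mathsf d_c\bar{\mathsf d}_c)^{1/2}s_c .$$
Let $\vartheta_c=s_c\,\partial/\partial s_c$ and $\Delta_0=\frac12\sum_c(\vartheta_c-\vartheta_{c-1})^2$. Let $\mathsf T$ be the shift $s_c\mapsto q^{a_c-a_{c+1}}s_c$. Colons mean that every $\vartheta$ is placed to the right of every $s$.

**Theorem 3.2.** *For every $N$,*
$$:\!\prod_c\frac1{\varphi(s_cq^{\vartheta_{c-1}-\vartheta_c})}\!:\ q^{-\Delta_0/2}\psi=\prod_c\frac1{\varphi(\mathsf d_cs_c)\varphi(\bar{\mathsf d}_cs_c)}\ :\!\prod_c\varphi(\mathsf d_c\bar{\mathsf d}_cs_cq^{\vartheta_c-\vartheta_{c-1}})\!:\ q^{\Delta_0/2}\,\mathsf T\psi.\tag{3.2}$$
*That is, Conjecture 1.6 of [A3] holds.*

*Proof.* For $j=r=1$ we have $R_1^\pm=1$, so (3.1) says that $L_1^+Z=L_1^-Z$. For $d=e+k$, formula (2.2) gives
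$$\Delta(d)+\sum_ck_c\sigma_{c+1}(d)=\Delta(e)+\sum_ck_c\sigma_c(e).$$
Since $\delta^1_{c+1}+1=\sigma_{c+1}(d)-m_c^+$, it follows that
$$L_1^\pm Z=\sum_eZ_e\,x^eq^{\pm\Delta(e)/2}\prod_c\sum_{k\ge0}\binom{m_c^--\sigma_c(e)}{k}_q\big(-x_cq^{\pm(\sigma_c(e)-m_c^+)/2}\big)^k.\tag{3.3}$$

In (3.3), substitute $x_c=q^{-1/2}(\mathsf d_c\bar{\mathsf d}_c)^{1/2}s_c$. By (2.1), the inner sums for the signs $+$ and $-$ become, respectively,
$$\frac{\varphi(\mathsf d_c\bar{\mathsf d}_cs_cq^{e_c-e_{c-1}})}{\varphi(\bar{\mathsf d}_cs_c)}\qquad\text{and}\qquad\frac{\varphi(\mathsf d_cs_c)}{\varphi(s_cq^{e_{c-1}-e_c})}.$$
The series $\sum_eZ_ex^eq^{\pm\Delta(e)/2}$ become $q^{\Delta_0/2}\mathsf T\psi$ and $q^{-\Delta_0/2}\psi$. Dividing by $\prod_c\varphi(\mathsf d_cs_c)$ gives (3.2).

It remains to compare conventions. The parameters called $\kappa,b_c,d_c,\bar d_c$ in [A3] are our $q^{\kappa/N},\ q^{a_c+c\kappa/N},\ \mathsf d_c,\ \bar{\mathsf d}_c$, and the partitions there are transposed. With these substitutions, the numerator of [A3, Definition 1.5] runs over the weights in (2.6), and the denominator over those of $\mathcal E(\lambda,\lambda)^*$. Each has $2|\lambda|$ factors, so signs and normalizations cancel. Hence our $\psi$ is the function in the conjecture, and (3.2) is the conjectured equation in the form given in [A3, §1.1.3]. ∎

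**Remark 3.3.** Take the term of first order in $\hbar$ in (3.3), and put $\mathfrak q_c=x_c(1-x_{c+1})/(1-x_c)$. Then $x_c/(1-x_c)=\mathfrak q_c+\mathfrak q_c\mathfrak q_{c+1}+\cdots$, and at $q=1$ we get
$$\Big(\Delta+\sum_c(\mathfrak q_c+\mathfrak q_c\mathfrak q_{c+1}+\cdots)(\sigma_c-m_c^+)(\sigma_c-m_c^-)\Big)Z(\mathfrak q)=0 .$$
This is the equation of [NT, Theorem 2.5].

## 4. The CFT side, or the Casorati coordinates

In Sections 4 and 5 we set $q=1$, and write $\Phi=\Phi^+=\Phi^-$.

### 4.1. The $u$-coordinates

For $0\le j\le r$, take independent variables $z_j,u_0^j,\dots,u^j_{N-1}$, and put $\partial^j_c=\partial/\partial u^j_c$. Extend them to all $c\in\mathbb Z$ by
$$u^j_{c+N}=z_ju_c^j,\qquad \partial^j_{c+N}=z_j^{-1}\partial_c^j.$$
Introduce the Casorati determinants
$$D_c^j=\det\big(u^i_{c+l}\big)_{j\le i\le r,\ 0\le l\le r-j},\qquad D_c^{r+1}=1,$$
and set
$$\xi_c^j=\frac{D_c^j}{D_{c+1}^{j+1}},\qquad x_c^j=\frac{\xi_{c+1}^{j-1}\,\xi_c^j}{\xi_c^{j-1}\,\xi_{c+1}^j},\qquad y_c^j=\frac{u_{c+1}^{j-1}\,u_c^j}{u_c^{j-1}\,u_{c+1}^j}.\tag{4.1}$$
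The bulk couplings are then $\prod_cx_c^j=z_{j-1}/z_j$. The proof below shows that $\xi^j_c/u^j_c$ is a power series in the $y$'s with constant term $1$. Therefore
$$\Psi=\prod_{j=0}^r\prod_c(\xi_c^j)^{a_c^j-a_c^{j+1}}\cdot Z(x)\tag{4.2}$$
is a monomial times a power series in the $y$'s.

### 4.2. The dressed chain

For a sequence $u$ with $u_{c+N}=zu_c$, abbreviate
$$u^{\mu,\lambda}=z^{d_{N-1}(\lambda)-d_{N-1}(\mu)}\prod_cu_c^{\delta_c(\mu,\lambda)}=\prod_cu_c^{b_c-a_c}\Big(\frac{u_{c+1}}{u_c}\Big)^{d_c(\lambda)-d_c(\mu)}.$$

**Proposition 4.1.** *We have*
$$\Psi=\sum_{\lambda^1,\dots,\lambda^r}\frac{\prod_{j=0}^r(u^j)^{\lambda^j,\lambda^{j+1}}\,\Phi(\lambda^j,\lambda^{j+1})}{\prod_{j=1}^rT(\lambda^j)}.\tag{4.3}$$

*Proof.* A kernel $C(\mu,\lambda)$ acts on functions by $f\mapsto\sum_\mu f(\mu)C(\mu,\lambda)/T(\mu)$. Let $\mathbf A(u)$ and $\boldsymbol\Phi(u)$ be the operators with kernels $u^{\mu,\lambda}A(\mu,\lambda)$ and $u^{\mu,\lambda}\Phi(\mu,\lambda)$. For an $N$-periodic sequence $t$, define
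$$(G(t)f)(\lambda)=\sum_{\lambda'\succ\lambda}\prod_c(-t_c)^{d_c(\lambda')-d_c(\lambda)}p^+(\lambda,\lambda')f(\lambda'),\qquad (g_tu)_c=u_c-t_cu_{c+1}.$$

Put $\rho_c=u_{c+1}/u_c$. By (2.7), the kernel of $\mathbf A(u)G(t)$ is
$$u^{\mu,\lambda}\sum_{\mu'\prec\mu}\prod_c(-t_c\rho_c)^{l_c}\,p^-(\mu',\mu)A(\mu',\lambda).\tag{4.4}$$
Thus $\boldsymbol\Phi(u)=\mathbf A(u)G(t(u))$, where $t(u)_c=u_c/u_{c+1}$. Note that $g_{t(u)}u=0$.

Multiply (2.8) by $u^{\mu,\lambda}\prod_c(-t_c\rho_c)^{k_c}$ and sum over $k$. The binomials sum to $\prod_c(1-t_c\rho_c)^{\delta_c}$. Comparing with (4.4), we find
$$G(t)\mathbf A(u)=\mathbf A(v)G(t'),\qquad v=g_tu,\qquad t'_c=t_{c+1}\rho_{c+1}\frac{v_c}{v_{c+1}}.\tag{4.5}$$
Moreover,
$$g_{t'}\,g_{t(u)}=g_{t(v)}\,g_t.\tag{4.6}$$
Indeed, both sides are second-order difference operators with constant term $1$ and top coefficient $t_{c+1}v_c/v_{c+1}$, and both annihilate $u$. This is the familiar refactorization of bidiagonal matrices, cf. [NY].

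Let $W_0$ be the indicator function of $\varnothing$, and put $W_{s+1}(u^0,\dots,u^s)=\boldsymbol\Phi(u^s)W_s$. We claim that
$$G(t)\,W_s(u^0,\dots,u^{s-1})=W_s(g_tu^0,\dots,g_tu^{s-1}).\tag{4.7}$$
Up to a monomial, each value of either side is a power series in $y^1,\dots,y^{s-1}$ and $t_cu^{s-1}_{c+1}/u_c^{s-1}$. This makes the substitutions below well defined.

The claim is clear for $s=0$. Assume it for $s$, and take $u=u^s$ in (4.5) and (4.6). Writing $u^{<s}=(u^0,\dots,u^{s-1})$, we get
$$G(t)W_{s+1}=\mathbf A(v)\,W_s(g_{t'}g_{t(u)}u^{<s})=\mathbf A(v)\,W_s(g_{t(v)}g_tu^{<s})=\boldsymbol\Phi(v)\,W_s(g_tu^{<s}),$$
which is the claim for $s+1$.

The right side of (4.3) is the value of $W_{r+1}$ at $\varnothing$. Repeated use of (4.7) gives
$$W_{r+1}=\mathbf A(\xi^r)\cdots\mathbf A(\xi^0)W_0,$$
where, for the moment, we define $\xi^j=P_ju^j$ with $P_j=g_{t(\xi^{j+1})}\cdots g_{t(\xi^r)}$. The operator $P_j$ has order $r-j$, has constant term $1$, and annihilates $u^{j+1},\dots,u^r$. A column operation therefore gives $D_c^j=\xi^j_cD_{c+1}^{j+1}$, in agreement with (4.1). Evaluating at $\varnothing$ gives (4.2). ∎

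### 4.3. The differential equations

For $i<j$, define
$$B_{ij}=\sum_c\ \sum_{n\in\mathbb Z,\ n>c}u_n^i\,\partial_c^i\,\partial_n^j\,u_c^j .$$
Let $\Delta^j$ act on (4.3) by inserting $\Delta(\lambda^j)$.

**Theorem 4.2.** *For $0\le j\le r$,*
$$\Big(\Delta^{j+1}-\Delta^j+\sum_{i<j}B_{ij}-\sum_{i>j}B_{ji}\Big)\Psi=0.\tag{4.8}$$

*Proof.* Let $\dot\Phi(\mu,\lambda)$ be the sum (2.10) at $q=1$ with the extra factor $\sum_c(\delta_c+1)l_{c-1}$. Quantum numbers are even in $\hbar$, so the first-order term of (2.11) is
$$\big(\Delta(\lambda)-\Delta(\mu)\big)\Phi(\mu,\lambda)=\dot\Phi(\mu,\lambda)-(-1)^{|\lambda|+|\mu|}\gamma(\mu,\lambda)\,\dot\Phi(\lambda^\flat,\mu).\tag{4.9}$$
We insert this at the $j$-th link of (4.3) and treat the two terms separately.

*The first term.* With $\dot{\boldsymbol\Phi}(u)$ defined like $\boldsymbol\Phi(u)$, we claim that
$$\dot{\boldsymbol\Phi}(u^j)W_j=-\sum_{i<j}B_{ij}W_{j+1}.\tag{4.10}$$
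By (4.4) and (4.7), inserting $l_{m-1}$ amounts to applying $t_{m-1}\partial/\partial t_{m-1}$ to $\mathbf A(u^j)W_j(g_tu^{<j})$ at $t=t(u^j)$. At this point,
$$t_{m-1}\frac{\partial(g_tu^i)}{\partial t_{m-1}}=g_tv^i,\qquad v_c^i=-u_c^j\sum_{n>c,\ n\equiv m\ (\mathrm{mod}\ N)}\frac{u_n^i}{u_n^j}.$$
To see this, use $(g_{t(u^j)}v)_c=u^j_c\,(v_c/u^j_c-v_{c+1}/u^j_{c+1})$.

So the insertion of $l_{m-1}$ acts on $W_{j+1}$ as the vector field $\sum_{i<j}\sum_cv_c^i\partial_c^i$. The factor $\delta_m+1$ then acts on the result as $\partial_n^ju_n^j$, for any $n\equiv m$. Summing over $m$ proves (4.10). The first term thus contributes $-\sum_{i<j}B_{ij}\Psi$.

*The second term.* Fix $\lambda^j$, and apply (2.11) at $q=1$ to the links $j+1,\dots,r$. The links $j,\dots,r$ are now all reversed, and their signs multiply to $(-1)^{|\lambda^j|}$.

Apart from this sign and the factors $\gamma_i$, they form a dressed chain starting at $\lambda^{r+1}=\varnothing$. Its parameters are $a^i-(i-j)$, and its last link is $\dot\Phi$. Give this chain variables $\tilde u^i$ with $\tilde u^i_{c+N}=z_i^{-1}\tilde u^i_c$. Their exponents are $-\delta^i-1$.

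The factors $\gamma_i$ and the original monomials are restored by the map
$$\mathcal F:\ \prod_c(\tilde u^i_c)^{-\delta^i_c-1}\longmapsto\gamma_i\prod_c(u^i_c)^{\delta^i_c},$$
which leaves the $z_i$ unchanged. The definition of $\gamma$ gives
$$\mathcal F\,\tilde u^i_c=\partial^i_c\,\mathcal F,\qquad \mathcal F\,\tilde\partial^i_c=-u^i_c\,\mathcal F\qquad(c\in\mathbb Z).$$
Hence $\mathcal F$ carries $\sum_{c}\sum_{n>c}\tilde u_n^i\tilde\partial_c^i\tilde\partial_n^j\tilde u_c^j$ to $B_{ji}$. Now apply (4.10) to the reversed chain and undo the reversal by (2.11). The second term of (4.9), including its minus sign, contributes $+\sum_{i>j}B_{ji}\Psi$. ∎

## 5. Knizhnik–Zamolodchikov equations

### 5.1. The modules

Let $E_{cn}$, for $0\le c,n<N$, be the standard generators of $\mathfrak{gl}_N$, with those for $c<n$ raising. We regard $a^j$ as the vector $(a^j_0,\dots,a^j_{N-1})$, write $|a^j|^2=\sum_c(a^j_c)^2$, and put $M_j=\sum_c(a_c^j-a_c^{j+1})$.

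- At $0$ we place the Verma module $V$ with highest weight $(c-a^0_c)_c$ and generator $v$.
- At $z_j$ we place the twisted HW-module $H_j$. It is spanned by the monomials in $u^j$ of total degree $M_j$ with exponents in $a^j-a^{j+1}+\mathbb Z^N$. The action is $E^j_{cn}=u_c^j\partial_n^j$.
- At $\infty$ we place the Verma module $V'$ with lowest weight $(a_c^{r+1}-c)_c$ and generator $v'$.

The automorphism $E_{cn}\mapsto-E_{nc}$ converts these into modules of the types $\mathcal V,\mathcal H,\tilde{\mathcal V}$ of [NT]. It preserves the Casimir tensor $\Omega=\sum_{c,n}E_{cn}\otimes E_{nc}$.

Let $H$ be the module of all formal sums of monomials from $H_0\otimes\dots\otimes H_r$. We use the following standard fact [NT, Lemma 4.8]. For irreducible $V$ and $V'$, taking the coefficient of $v\otimes v'$ is an isomorphism from the invariants in $V\hat\otimes H\hat\otimes V'$ onto the subspace of $H$ of weight $a^0-a^{r+1}$.

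### 5.2. The main result

**Theorem 5.1.** *Let $Z$ be the four-dimensional partition function (2.5), with couplings given by (4.1). Then*
$$F=\prod_{j=0}^rz_j^{\frac{|a^j|^2-|a^{j+1}|^2+M_j^2}{2\kappa}}\ \prod_{i<j}\Big(1-\frac{z_i}{z_j}\Big)^{M_i/\kappa}\ \prod_{j=0}^r\prod_c\Big(\frac{D_c^j}{D^{j+1}_{c+1}}\Big)^{a_c^j-a_c^{j+1}}\ Z(x)\tag{5.1}$$
*is the coefficient of $v\otimes v'$ in a unique $\mathfrak{gl}_N$-invariant $\mathbf F$. This invariant satisfies the KZ equations*
$$\kappa\frac{\partial\mathbf F}{\partial z_j}+\Big(\frac{\Omega_{Vj}}{z_j}+\sum_{i\ne j}\frac{\Omega_{ij}}{z_j-z_i}\Big)\mathbf F=0,\qquad j=0,\dots,r,\tag{5.2}$$
*as formal series in the ratios $z_{j-1}/z_j$.*

*Proof.* Write $h^j=(E^j_{cc})_c$. On a term of (4.3) it acts by $\delta^j=\sigma^j-\sigma^{j+1}$. So $\sum_jh^j=a^0-a^{r+1}$, and $\mathbf F$ exists and is unique. The left side of (5.2) is again an invariant, so it suffices to show that its coefficient of $v\otimes v'$ vanishes. We use the usual passage to the trigonometric form of the equations, cf. [EFK].

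Put
$$\Omega_{ij}^+=\sum_{0\le c<n<N}E_{nc}^iE_{cn}^j+\tfrac12h^i\cdot h^j,\qquad\text{so that}\quad\Omega_{ij}=\Omega^+_{ij}+\Omega^+_{ji}.$$
The coefficient of $v\otimes v'$ in $E^V_{cn}\mathbf F$ is zero for $c>n$, and is $(c-a_c^0)F$ for $c=n$. For $c<n$ it is $-\sum_iE^i_{cn}F$, by invariance. We also have
$$\sum_{c<n}E^j_{nc}E^j_{cn}=\sum_{c<n}h_n^j(h_c^j+1)=\tfrac12\big(M_j^2-h^j\cdot h^j\big)+\sum_cc\,h_c^j .$$
Consequently, $z_j$ times the operator in (5.2) acts on $F$ as
$$\kappa z_j\partial_{z_j}-\tfrac12h^j\cdot(a^0+a^{r+1})-\tfrac12M_j^2+\sum_{i\ne j}\Big(\frac{z_j\Omega_{ij}}{z_j-z_i}-\Omega_{ji}^+\Big).\tag{5.3}$$

On the gauge theory side, summing the geometric series in $B_{ij}$ gives
$$B_{ij}=\Omega_{ij}^+-\tfrac12h^i\cdot h^j+\frac{z_i}{z_j-z_i}(\Omega_{ij}+M_i).$$
Next, use (2.2) together with $\sigma^j=a^0-\sum_{i<j}h^i$ and $\sigma^{j+1}=a^{r+1}+\sum_{i>j}h^i$. On $\Psi$ this gives
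$$\Delta^{j+1}-\Delta^j=\kappa z_j\partial_{z_j}+\tfrac12\big(|a^j|^2-|a^{j+1}|^2\big)-\tfrac12h^j\cdot\Big(a^0+a^{r+1}-\sum_{i<j}h^i+\sum_{i>j}h^i\Big).$$

With these substitutions, the operator in (4.8) exceeds (5.3) by the scalar
$$\tfrac12\big(|a^j|^2-|a^{j+1}|^2+M_j^2\big)+\sum_{i<j}\frac{M_iz_i}{z_j-z_i}-\sum_{i>j}\frac{M_jz_j}{z_i-z_j}.$$
This scalar is $\kappa z_j\partial_{z_j}\log(F/\Psi)$. By Theorem 4.2, the operator (5.3) therefore annihilates $F$. ∎

**Remark 5.2.** The equations for $\mathfrak{sl}_N$, in the sign convention of [NT], are satisfied by $\mathbf F$ multiplied by
$$\prod_jz_j^{M_VM_j/(N\kappa)}\prod_{i<j}(z_j-z_i)^{M_iM_j/(N\kappa)},\qquad M_V=\sum_c(c-a_c^0).$$
Two families of HW-modules appear in [NT]. For generic twists the map $\mathcal F$ identifies them as $\mathfrak{sl}_N$-modules, so either family may be used at each $z_j$.

## 6. Conclusions and further directions

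We have extended the theorem of [NT] from one gauge node to any number of nodes, and have lifted the equations for the partition function to five dimensions. The operator $\mathcal K$ of [AT, KPPW] has no separate place in the final formula (5.1): the dressing of the vertex operators is absorbed by the Casorati coordinates.

Several related results concern different settings. The five-point KZ equation of [JLN] arises from one gauge node with a second, intersecting defect. The proof for $N=2$ in [A2] uses Jackson integrals. The recent work [DK] treats the non-stationary Toda function, which corresponds to the theory without matter.

All our statements concern formal series at generic parameters, and we have not discussed convergence. For $r>1$ we have not identified (3.1) with the quantum KZ equations in their $R$-matrix form. We expect this to follow once $\Phi^\pm$ are shown to be intertwiners of $U_q(\widehat{\mathfrak{gl}}_N)$, a relation of the kind anticipated in [Ne]. Propositions 2.1 and 2.2 involve only one link, so they should also be useful for circular quivers.

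## Appendix A. Analyticity properties

In both appendices, $x,y,z$ denote auxiliary variables. Put $\zeta(w)=[w+1]/[w]$. Then $\zeta(w)^{-1}=\zeta(-w-1)$. Also, $\zeta(w)$ tends to $q^{-1/2}$ as $q^w\to0$, and to $q^{1/2}$ as $q^w\to\infty$.

Let $X$ and $Y$ be sets of $n$ and $m$ variables. For $I\subset X$ and $J\subset Y$, put
$$\mathsf l_I=\prod_{x\in I}\Big(\prod_{x'\in X\setminus I}\zeta(x'-x)\prod_{y\in Y}\zeta(x-y)\Big),\qquad\mathsf r_J=\prod_{y\in J}\Big(\prod_{y'\in Y\setminus J}\zeta(y-y')\prod_{x\in X}\zeta(x-y)\Big).$$

The next lemma belongs to the family of identities in [Ka, KN]; see [MO, OS] for their geometric meaning. We include a proof of the form we need.

**Lemma A.1.** *Let $\beta=zq^m\alpha$ and $t=-zq^{(n+m-1)/2}$. Define*
$$\mathsf L_{n,m}(z)=\sum_{I\subset X}t^{|I|}\,\mathsf l_I\prod_{x\in I}(1-\alpha q^x)\prod_{x\notin I}(1-\beta q^x),$$
$$\mathsf R_{n,m}(z)=\sum_{J\subset Y}t^{|J|}\,\mathsf r_J\prod_{y\in J}(1-\alpha q^y)\prod_{y\notin J}(1-\beta q^{y-1}).$$
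*Then $\mathsf L_{n,m}(z)=(zq^m;q)_{n-m}\,\mathsf R_{n,m}(z)$.*

*Proof.* Both sums are rational in the $q^x$ and $q^y$, and symmetric in $X$ and in $Y$. So the apparent simple poles at $q^x=q^{x'}$ and $q^y=q^{y'}$ are absent. We use induction on $n$.

Let $n=0$. Then $\mathsf R_{0,m}$ is a polynomial of degree at most one in each $q^y$. Pair the terms $J$ and $J\cup\{y\}$. Their combined coefficient of $q^y$ at infinity is proportional to $zq^{m-1}\alpha-\beta/q=0$, so $\mathsf R_{0,m}$ is constant. Letting $q^y\to0$ gives $\mathsf R_{0,m}(z)=(1-z)\mathsf R_{0,m-1}(qz)$. Hence $\mathsf R_{0,m}(z)=(z;q)_m=1/(zq^m;q)_{-m}$, as required.

Let $n>0$, and consider the difference of the two sides as a function of one variable $q^x$.

1. At $q^x=q^y$, only the terms with $x\in I$ or $y\in J$ are singular. The residues of $\mathsf L_{n,m}(z)$ and $\mathsf R_{n,m}(z)$ are $\mathsf L_{n-1,m-1}(qz)$ and $\mathsf R_{n-1,m-1}(qz)$, multiplied by the common factor
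$$t\,(1-\alpha q^y)\prod_{x'\ne x}\zeta(x'-y)\prod_{y'\ne y}\zeta(y-y')\cdot\operatorname{Res}\zeta(x-y).$$
By induction, the difference has no pole there.

2. As $q^x\to\infty$, the sum $\mathsf R_{n,m}$ is bounded. In $\mathsf L_{n,m}$, the terms $I$ and $I\cup\{x\}$ have combined linear growth proportional to $zq^m\alpha-\beta=0$.

3. As $q^x\to0$, we have $\mathsf L_{n,m}(z)\to(1-zq^{n-1})\mathsf L_{n-1,m}(z)$ and $\mathsf R_{n,m}(z)\to\mathsf R_{n-1,m}(z)$.

By 1 and 2 the difference is constant. By 3 and induction it is zero. ∎

## Appendix B. Computations with strips

### B.1. Reduction to one position

Let $X_c(\lambda)$ be the set of weights of the nonempty rows of $\lambda$ at position $c$. The empty rows at that position have weights $f_c,f_c+1,\dots$, where $f_c=a_c+\ell(\lambda^{(c)})$ and $\ell$ is the number of nonempty rows. We identify a set of weights with its character. Then
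$$S_c=q^{f_c}+(1-q)X_c,\qquad\sigma_c=f_c-|X_c|.\tag{B.1}$$

A vertical strip is a choice, made independently for each $c$ modulo $N$, of rows at position $c$ which move by one step.

When boxes are added, $p^+$ contains the factor $\zeta(x'-x)$ for each moving row $x$ and each resting row $x'$ at the same position. This factor vanishes exactly when $x'=x-1$, that is, when the result is not a partition. When boxes are removed, the factor $\zeta(x-x')$ in $p^-$ plays the same role. Thus $p^\pm$ are finite and nonzero for admissible strips, and sums written in terms of $\zeta$ may be extended to all subsets.

Let $I_c$ be the rows of $\lambda$ moving from $c$ to $c+1$. Let $J_c$ be the rows of $\mu$ moving from $c$ to $c-1$, so that $|J_c|=l_{c-1}$. By (2.3),
$$p^+(\lambda,\lambda')\frac{A(\mu,\lambda')}{A(\mu,\lambda)}=\prod_c\operatorname{Eu}\Big(\big(S_c^\mu-S_c^\lambda+(1-q)I_c\big)I_c^*\Big),\tag{B.2}$$
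$$p^-(\mu',\mu)\frac{A(\mu',\lambda)}{A(\mu,\lambda)}=\prod_c\operatorname{Eu}\Big(qJ_c\big(S_c^\mu-S_c^\lambda-(1-q)J_c\big)^*\Big).\tag{B.3}$$
So the sums in (2.8) and (2.10) factor over $c$.

### B.2. Proof of Proposition 2.1

Fix $c$, and treat $f_c(\mu)$ as an independent variable in (B.1)–(B.3). After division by $A(\mu,\lambda)$, the $c$-th factors on both sides of (2.8) are Laurent polynomials in $q^{f_c(\mu)/2}$. It therefore suffices to compare them at $f_c(\mu)=f_c(\lambda)+s$, for all integers $s\ge k_c$.

Put
$$X=X_c(\lambda)\cup\{f_c(\lambda),\dots,f_c(\lambda)+s-1\},\qquad Y=\{w+1:\ w\in X_c(\mu)\}.$$
Then $S_c^\lambda-S_c^\mu=(1-q)(X-q^{-1}Y)$ and $\delta_c=|X|-|Y|$. Every admissible $I_c$ of size $k_c$ lies in $X$. The $c$-th factors of (B.2) and (B.3) become $\mathsf l_{I_c}$ and $\mathsf r_J$, where $J\subset Y$ is the shift of $J_c$ by $1$.

Lemma A.1 with $\alpha=\beta=0$, together with (2.1), gives
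$$\sum_{|I|=k_c}\mathsf l_I=\sum_{J\subset Y}\binom{\delta_c}{k_c-|J|}_q\mathsf r_J .$$
This is the required equality. The case $q=1$ follows by continuity. ∎

### B.3. Proof of Proposition 2.2

The substitution $q\mapsto q^{-1}$ exchanges the two signs, so we treat the sign $+$. Fix $c$ and write
$$X=X_c(\mu),\qquad f=f_c(\mu),\qquad Y=X_c(\lambda),\qquad f'=f_c(\lambda).$$
Put $n=|X|$, $m=|Y|$ and $\delta=\delta_c=f-n-f'+m$. Also put
$$P=\prod_x[x+1-f']\prod_{x,y}\zeta(x-y),\qquad Q=\prod_y[f-y].$$

From (2.3) we obtain
$$\mathcal E(\mu,\lambda^\uparrow)-\mathcal E(\mu,\lambda)=\sum_c\frac{S_c^\mu S_c^{\lambda*}-q^{b_c-a_c}}{1-q^{-1}}.$$
Substituting (B.1) gives
$$\frac{A(\mu,\lambda^\uparrow)}{A(\mu,\lambda)}=\prod_cC_c,\qquad C_c=\frac{[f-f']!}{[b_c-a_c]!}\,\frac QP .\tag{B.4}$$

By (B.3), we can write
$$\Phi^+(\mu,\lambda)=A(\mu,\lambda)\prod_cU_c,\qquad \Phi^+(\lambda^\flat,\mu)=A(\lambda^\flat,\mu)\prod_cV_c,$$
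where
$$PU_c=\sum_{I\subset X}\big(-q^{(\delta+1)/2}\big)^{n-|I|}\,\mathsf l_I\prod_{x\in I}[x+1-f']\prod_{x\notin I}[x+1-f],$$
$$QV_c=(-1)^m\sum_{J\subset Y}\big(-q^{-\delta/2}\big)^{|J|}\,\mathsf r_J\prod_{y\in J}[y+1-f']\prod_{y\notin J}[y-f].$$
Here $I$ is the set of resting rows of $\mu$, and $J$ is the set of moving rows of $\lambda$.

Apply Lemma A.1 with
$$\alpha=q^{1-f'},\qquad \beta=q^{1-f},\qquad z=q^{f'-f-m}.$$
Write each $1-q^w$ as $-(q^{1/2}-q^{-1/2})q^{w/2}[w]$. After division by $(q^{1/2}-q^{-1/2})^n$, the lemma becomes
$$q^{\frac12(\sum x-nf-n\delta)}\,PU_c=q^{\frac12\left(\sum y-mf+(n-m)(f'-f)+\frac12(n-m)(n-m-1)\right)}\,\frac{[f-f']!}{[\delta]!}\,QV_c .$$
Using $\delta=f-n-f'+m$, we can write this as
$$U_c=q^{(\chi_c(\mu)-\chi_c(\lambda))/2}\,\frac{[b_c-a_c]!}{[\delta]!}\,C_cV_c,\tag{B.5}$$
where $\chi_c(\mu)=nf-\sum_xx-\frac12n(n+1)$, and $\chi_c(\lambda)$ is defined in the same way.

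It remains to sum the exponents. Put $\tau(\sum n_wq^w)=\frac12\sum n_ww^2$. By (B.1), $\chi_c=\tau(S_c)-\frac12\sigma_c^2$. Since $K_{-1}=q^\kappa K_{N-1}$, we have
$$\sum_cS^\lambda_c=\sum_cq^{a_c}+(1-q)(q^\kappa-1)K^\lambda_{N-1}.$$
Hence $\sum_c\tau(S^\lambda_c)=\frac12\sum_ca_c^2-\kappa d_{N-1}(\lambda)$. By (2.2), $\sum_c\chi_c(\lambda)=-\Delta(\lambda)$, and likewise for $\mu$.

Multiplying (B.5) over $c$ and using (B.4) and (2.4) gives (2.11). ∎
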